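# Holomorphic curves in exploded manifolds: a short proof of compactness

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper gives a short proof of Parker's compactness theorem for holomorphic curves in families of exploded manifolds. The smooth parts of the curves are treated as ordinary holomorphic curves in a Euclidean space, after which the remaining analysis is linear.

**Contents.** 1. Introduction. 2. Taming forms and $\bar\partial\log$ compatibility. 3. Estimates. 4. Derivative bounds from local area bounds. 5. Compactness. Appendix A.

## 1. Introduction

This paper reproves the main theorem of [P2], which extends Gromov compactness to exploded manifolds. The full statement, for a family of targets, is Theorem 5.1. Background on exploded manifolds is in [P1] and [P3]. From [P2] we take only what is needed to state the hypotheses.

The theorem uses the following notion of convergence. Curves $f^i$ converge to $f$ if there are

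1. a family of domains $\hat{\mathbf C}\to\mathbf F$ with fiberwise complex structures $j_i\to j$ in $C^{\infty,\underline1}$,
2. maps $\hat f^i\to\hat f$ from $\hat{\mathbf C}$ to the target, converging in $C^{\infty,\underline1}$,
3. and points $p^i\to p$ in $\mathbf F$,

such that $f^i$ is the restriction of $(\hat f^i,j_i)$ over $p^i$, and $f$ is the restriction of $(\hat f,j)$ over $p$. We shall achieve this with $j_i=j$.

Three basic properties of $C^{\infty,\underline1}$ are used [P1, Section 7].

- On $\mathbf T^1_{[0,\infty)}$, with smooth coordinate $v$, functions $\phi^i$ tend to $0$ if $\phi^i(0)\to0$ and $|v|^{-\delta}\nabla^k(\phi^i-\phi^i(0))\to0$ uniformly on bounded sets, for all $k\ge0$ and $\delta<1$. Derivatives are taken in cylindrical coordinates.
- Sums, products and composition with fixed smooth maps preserve convergence.
- Maps converge if their real coordinates converge and each exploded coordinate is a fixed monomial times a convergent sequence of $\mathbb C^*$-valued functions.

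Section 2 embeds the smooth part of the target holomorphically in one almost complex Euclidean space. The smooth parts of our curves then converge by the classical theorem of Gromov. Appendix A derives the form of that theorem we need from Deligne–Mumford compactness, so the bubbling analysis is included here.

The logarithms of the exploded coordinates satisfy a linear $\bar\partial$ equation. Section 3 controls them, and the smooth parts, with one Fourier series estimate. Section 4 uses the local area bound to bound the derivatives of the curves. Section 5 constructs $\mathbf F$, writes $\hat f^i$ explicitly in charts, and patches these expressions with a partition of unity.

Several ideas come from [P2]: a local holomorphic embedding of the smooth part, comparison with a monomial on each neck, cutting a neck in the middle, and choosing $\mathbf F$ of minimal dimension. Beginning with the limit of the underlying stable maps is the approach of Gross–Siebert [GS] and Abramovich–Chen [AC] in algebraic geometry. It is also the approach of Farajzadeh-Tehrani [FT], for normal crossing symplectic divisors and a special class of almost complex structures. Venugopalan and Woodward [VW] prove a related theorem for neck stretching, and families through a given exploded curve are studied in [P4]. Holomorphic embeddings of compact almost complex manifolds in Euclidean spaces were constructed by Di Scala and Zuddas [DZ]. The block matrix in Lemma 2.1 is modeled on one from generalized complex geometry [Cr].

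The simplifications relative to [P2] are these.

- A block matrix replaces the local constructions in Lemmas 3.14 and 3.15 there, and gives a global embedding.
- One linear estimate replaces the iterations in Lemmas 5.11 and 5.13. The decomposition in Proposition 5.17 and its conformal modulus estimates are not needed.
- We need no equivariant coordinates, no matching lemma, and no change of complex structure on the domains.

We also avoid Lemma 5.10 of [P2], which does not hold as stated; see Remark 4.3.

## 2. Taming forms and $\bar\partial\log$ compatibility

Let $\pi:\hat{\mathbf B}\to\mathbf G$ be a family of basic, complete exploded manifolds with a metric $g$. Let $J$ be a family of $\bar\partial\log$ compatible almost complex structures, tamed by a family of taming forms $\omega$. Only fibers near one point of $\mathbf G$ will matter. Let $X\subset\lceil\hat{\mathbf B}\rceil$ be the preimage of a compact neighborhood of that point. Since $\pi$ is proper, $X$ is compact.

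A chart *centered at* $b$ is an open subset of $\mathbb R^n\times\mathbf T^m_P$ containing $b$, with $\underline b$ in the interior of $P$. We write its coordinates as $(x,\tilde z)$. Its nonconstant smooth monomials $\zeta$ all vanish at $b$. On compact subsets, $g$ is comparable to the flat metric $|dx|^2+|d\log\tilde z|^2$.

The map $\pi$ is surjective on tangent vectors and on integral vectors. By the inverse function theorem, we may therefore require that the coordinates centered at $b$ include the pullbacks of coordinates centered at $\pi(b)$. We always do so, and call these the *base coordinates*.

The hypotheses enter as follows.

**Compatibility** [P2, Definition 3.1]. For each local exploded function $\varphi$, the vertical one-form
$$\bar\partial\log\varphi=\tfrac12\left(\varphi^{-1}d\varphi+\mathrm i\,\varphi^{-1}d\varphi\circ J\right)$$
is *generated by functions*: it is locally a finite sum $\sum h_a\,dh_a'$ with $h_a,h_a'$ smooth functions. Taking $\varphi=e^h$ shows that $dh\circ J$ is generated by functions for every smooth real function $h$.

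**Taming** [P2, Definitions 2.2 and 3.5, Remark 2.4]. A *vertical nice vector* at a point of $\lceil\hat{\mathbf B}\rceil$ is a derivation of smooth functions which annihilates functions from $\mathbf G$, and annihilates each expression $\sum h_a\,dh'_a$ that vanishes as a one-form on $\hat{\mathbf B}$. As in [P2], these vectors form the nice tangent spaces of the fibers. Each vertical vector on $\hat{\mathbf B}$ defines one. They carry the complex structure $J'$ determined by $dh\circ J'=dh\circ J$, and $\omega(V,J'V)>0$ for every nonzero such $V$.

**Basic fibers.** The polytopes of $\hat{\mathbf B}$ have no monodromy around a loop contained in one stratum and in one fiber of $\lceil\pi\rceil$. Indeed, such a monodromy preserves the polytope of each fiber of $\pi$, and is trivial there because that fiber is basic.

**Lemma 2.1.** *There are a smooth map $H:\hat{\mathbf B}\to\mathbb R^N$ and a smooth almost complex structure $I$ on $\mathbb R^N$ with the following properties over $X$.*

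1. *$H$ is injective on $X$, and every smooth function is locally a smooth function of $H$.*
2. *$dH\circ J=I\circ dH$ on vertical vectors.*
3. *$|dH(V)|^2\le C\,\omega(V,JV)$ for vertical vectors $V$.*

*Proof.* Choose finitely many charts, with cutoff functions $\rho_k$ supported in them, so that the sets $\{\rho_k>0\}$ cover $X$. Let $H_0$ have components $\rho_k$, $\rho_kx$ and $\rho_k\zeta$, where $x$ runs over the real coordinates of the $k$th chart and $\zeta$ runs over generators for its smooth monomials. Then $H_0$ satisfies (1).

Since $dH_0\circ J$ is generated by functions, locally
$$dH_0\circ J=K(H_0)\,dH_0$$
for a smooth matrix-valued function $K$ on Euclidean space. A partition of unity gives one such $K$ valid over all of $X$. Applying the identity twice shows that $(1+K^2)\,dH_0=0$ on vertical vectors. Set
$$H=(H_0,0),\qquad I=\begin{pmatrix}K&1\\-(1+K^2)&-K\end{pmatrix}.$$
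Multiplying out gives $I^2=-1$, and (2) follows.

The map $dH$ identifies the vertical nice vectors over $X$ with a subset of $T\mathbb R^N$. This subset is closed, because it is cut out by the vanishing of smooth one-forms. On it, $J'$ agrees with $I$, and $\omega$ is the restriction of a smooth two-form. The positive function $\omega(V,IV)$ attains a minimum on its unit vectors, which gives (3). $\square$

From now on we identify $X$ with $H(X)$. On a compact subset of a chart, $\bar\partial\log\tilde z=H^*\Theta$ for some smooth $\mathbb C^m$-valued one-form $\Theta$ on $\mathbb R^N$. So if $f$ is a holomorphic curve and $u=H\circ f$, then
$$\bar\partial\log(\tilde z\circ f)=u^*\Theta. \tag{2.1}$$
In particular, for a smooth monomial $\zeta$ with exponent $\lambda\in\mathbb Z^m$,
$$\bar\partial(\zeta\circ u)=(\zeta\circ u)\,u^*(\lambda\cdot\Theta). \tag{2.2}$$

## 3. Estimates

Curves are connected. A curve $f$ is *stable* if $f$ and $\lceil f\rceil$ have finite automorphism groups [P3]. Unless its domain is $\mathbf T$, its smooth part is a nodal curve with one marked point for each puncture, and stability of $f$ is equivalent to stability of the marked map $H\circ f$.

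Fix stable holomorphic curves $f^i:\mathbf C^i\to\hat{\mathbf B}$ over a convergent sequence $\gamma^i$ in $\mathbf G$, with bounded $\omega$-energy, local area, genus and number of punctures. Until the end of Section 5, assume $\mathbf C^i\ne\mathbf T$. We pass to subsequences freely. Statements are meant for large $i$, and constants are independent of $i$.

Put $\Sigma^i=\lceil\mathbf C^i\rceil$ and $u^i=H\circ f^i$. By Lemma 2.1, the $u^i$ are stable $I$-holomorphic maps into $X$ with bounded area. They are smooth on each component, by removal of singularities.

We use the standard interior estimate [MS, Lemma 4.3.1 and Appendix B]: there is $\hbar>0$ such that every $I$-holomorphic map $u$ from the unit disk $D_1$ to $X$ with $\|du\|_{L^2}^2\le\hbar$ satisfies
$$\|du\|_{C^k(D_{1/2})}\le C_k\|du\|_{L^2(D_1)}\qquad\text{for all }k. \tag{3.1}$$

The next statement is Gromov's theorem [Gr]; see [IS], [Si], or Appendix A.

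**Theorem 3.1.** *Let $u^i:\Sigma^i\to X\subset(\mathbb R^N,I)$ be stable holomorphic maps with bounded area, genus and number of marked points. After passing to a subsequence, there are*

- *a stable holomorphic map $u:\Sigma\to X$,*
- *a holomorphic family $\mathcal C\to\Delta$ of marked nodal curves over a polydisk, with central fiber $\Sigma$, in which each node of $\Sigma$ is smoothed by its own coordinate on $\Delta$,*
- *and identifications of the $\Sigma^i$ with fibers over points tending to $0$,*

*such that $u^i(q^i)\to u(q)$ whenever $q^i\to q$ in $\mathcal C$. The convergence is smooth away from the nodes.*

Call the nodes and marked points of $\Sigma$ *special*. After shrinking $\Delta$, cover $\mathcal C$ by finitely many open *pieces*. Each is centered at a point $q\in\Sigma$, contains no special point other than possibly $q$, and has one of the following forms, with a weight function $W$.

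- A *disk* $\{|v|<1\}\times\Delta$, with $W=1$.
- A *puncture* $\{|v|<1\}\times\Delta$, marked at $v=0$, with $W=|v|$.
- A *neck* $\{v^+v^-=w,\ |v^\pm|<1\}$, where $w$ is a coordinate on $\Delta$, with $W=|v^+|+|v^-|$. Here we also write $v=v^+$.

Choose each piece so small that its coordinates extend to a larger piece, which the $u^i$ map into a fixed compact subset of a chart $U\subset\mathbb R^n\times\mathbf T^m_P$ centered at $u(q)$. On punctures and necks, derivatives are measured in cylindrical coordinates $v^\pm=e^{-(s+\mathrm i\theta)}$.

Exploding along the singular fibers and the marked sections gives a family of exploded curves $\operatorname{Expl}\mathcal C\to\operatorname{Expl}\Delta$. On punctures and necks the coordinates lift to exploded coordinates, with $\tilde v^+\tilde v^-=\tilde w$. An exploded curve is determined by its smooth part and a gluing parameter in $\mathbb C^*\mathfrak t^{(0,\infty)}$ at each node. Hence $\mathbf C^i$ is the fiber over a point $\sigma^i\in\operatorname{Expl}\Delta$, and the $\sigma^i$ converge.

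The following estimate is of a standard type.

**Lemma 3.2.** *Let $Z=[a,b]\times\mathbb R/2\pi\mathbb Z$ and $W=e^{a-s}+e^{s-b}$. For $0<\delta<1$ there is $C_\delta\ge1$, independent of $a$ and $b$, such that every smooth $h:Z\to\mathbb C^r$ satisfies*
$$\|W^{-\delta}dh\|_{L^2(Z)}\le C_\delta\left(\|W^{-\delta}\bar\partial h\|_{L^2(Z)}+\|dh\|_{L^2(\partial Z)}\right).$$

*Proof.* Put $\eta=\partial_sh+\mathrm i\,\partial_\theta h$. The Fourier coefficients in $\theta$ satisfy $h_k'-kh_k=\eta_k$. So for $k\ge1$,
$$h_k(s)=e^{-k(b-s)}h_k(b)-\int_s^be^{-k(t-s)}\eta_k(t)\,dt.$$
We have $W(s)^{-\delta}\le e^{\delta|s-t|}W(t)^{-\delta}$ and $W(b)\ge1$. Young's convolution inequality therefore gives
$$\|W^{-\delta}kh_k\|_{L^2}\le\frac{|kh_k(b)|}{\sqrt{2(1-\delta)}}+\frac1{1-\delta}\|W^{-\delta}\eta_k\|_{L^2}.$$
For $k\le-1$, integrate from $a$ instead. Summing squares gives the estimate for $\partial_\theta h$, and $\partial_sh=\eta-\mathrm i\,\partial_\theta h$. $\square$

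On each piece, write $f^i$ in the chart $U$ as
$$f^i=\left(x^i,\ \xi^i\,\tilde v^{\alpha^i}e^{h^i}\right). \tag{3.2}$$
Here $\alpha^i\in\mathbb Z^m$ is the vector of winding numbers on $|v|=1$; on a disk, $\alpha^i=0$ and this factor is omitted. The function $h^i$ is $\mathbb C^m$-valued and vanishes at $v=1$, so $\xi^i$ is the value of $\tilde z\circ f^i$ there.

Fix a fiberwise metric on $\operatorname{Expl}\mathcal C$, and set
$$M^i=1+\sup_{\mathbf C^i}|df^i|_g.$$
Each $M^i$ is finite, because $\mathbf C^i$ is compact.

**Proposition 3.3.** *On each piece, for all $k\ge1$ and $0<\delta<1$,*
$$|\nabla^ku^i|+|\nabla^kx^i|\le CW^\delta,\qquad|\alpha^i|\le CM^i,\qquad|\nabla^kh^i|\le CM^iW^\delta,$$
*where $C$ depends on $k$ and $\delta$.*

*Proof.* We work on the larger piece. For $u^i$, only necks need an argument. Identify $(\mathbb R^N,I(u(q)))$ with $\mathbb C^{N/2}$, so that
$$|\bar\partial u^i|\le C\,|u^i-u(q)|\,|du^i|.$$
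By Theorem 3.1, there is $r>0$ such that $|\bar\partial u^i|\le|du^i|/2C_\delta$ where both $|v^\pm|\le r$. Apply Lemma 3.2 on this region and absorb the $\bar\partial$ term. The boundary term is bounded, since the convergence is smooth on the circles $|v^\pm|=r$. If $\Sigma^i$ has a node here, apply the lemma to finite subcylinders of each branch and pass to the limit; the far boundary term tends to zero.

Thus $\|W^{-\delta}du^i\|_{L^2}\le C$, so a unit disk about any point has energy at most $CW^{2\delta}$. Now (3.1) gives the estimate for $u^i$ where $W$ is small, and smooth convergence gives it elsewhere. The estimate for $x^i$ follows, as $x^i$ is a smooth function of $u^i$.

The definition of $M^i$ gives $|\alpha^i|+|dh^i|\le CM^i$. By (2.1), $\bar\partial h^i=(u^i)^*\Theta$. So $\bar\partial h^i$ and all its derivatives are $O(W^{\delta'})$ for every $\delta'<1$. On punctures and necks, take $\delta'>\delta$ and apply Lemma 3.2, exhausting infinite cylinders as before. This gives $\|W^{-\delta}dh^i\|_{L^2}\le CM^i$, a bound which is immediate on disks. Interior estimates for the linear operator $\bar\partial$ finish the proof. $\square$

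## 4. Derivative bounds from local area bounds

A curve has *local area* at most $A$ if the part of it mapped within distance $1$ of any given point has area at most $A$ [P2, Definition 4.1]. Write $\log|c\,\mathfrak t^a|=\log|c|$.

**Lemma 4.1.** *Fix a compact subset of a chart and $R>0$. Suppose that a region of a curve with local area at most $A$ maps into this subset, that $\underline{\tilde z}$ is constant on the region, and that $\log|\tilde z|$ varies on it by at most $R$. Then the region has area at most $C_RA$.*

*Proof.* In flat coordinates, its image lies in the product of a bounded box and a compact torus. Cut this product into a bounded number of cells, so small that points of our compact subset in one cell are within $g$-distance $1$ of each other. $\square$

**Proposition 4.2.** *The sequence $M^i$ is bounded.*

*Proof.* Suppose $M^i\to\infty$ along a subsequence. By Proposition 3.3, we may assume that on each piece
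$$\alpha^i/M^i\to\beta\in\mathbb R^m,\qquad h^i/M^i\to h,$$
the second convergence being smooth away from the special point. The function $h$ is holomorphic, because $\bar\partial h^i$ is bounded. It is bounded, because $W^\delta$ has bounded integral along the cylinders. So it extends holomorphically to each branch of $\Sigma$ in the piece.

We show that $\beta=0$ and that $h$ is constant on each branch. Together with the decay in Proposition 3.3, this gives $|df^i|_g/M^i\to0$ uniformly, which contradicts the definition of $M^i$.

*Step 1: $\beta=0$.* Suppose $\beta\neq0$ on some puncture or neck, and let $\epsilon>0$ be small. Fix $s_0$ so large that $|dh^i|\le\epsilon M^i$ near the circle $s=s_0$. Consider the rectangle
$$s_0\le s\le s_0+\frac1{M^i},\qquad0\le\theta\le\frac1{\epsilon M^i},$$
which is embedded for large $i$. Since $\alpha^i$ is real,
$$\log|\tilde z\circ f^i|=\text{const}-\alpha^is+\operatorname{Re}h^i.$$
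On the rectangle, this varies by at most a constant independent of $\epsilon$ and $i$. Lemma 4.1 then bounds the area of the rectangle independently of $\epsilon$.

On the other hand, $|\partial_sf^i|_g\ge c|\beta|M^i$ there. The area density of a holomorphic curve is comparable to $|\partial_sf^i|^2_g$, so the area is at least $c'|\beta|^2/\epsilon$. For small $\epsilon$ this is a contradiction.

*Step 2: $h$ is constant on each branch.* Let $\Sigma'$ be the normalization of a component of $\Sigma$. The branches of the pieces cover $\Sigma'$ by disks $D_k$, with charts $U_k$ and limit functions $h_k$.

Passing to the limit in (2.2), each $\zeta\circ u$ satisfies $\bar\partial(\zeta\circ u)=(\zeta\circ u)\eta$ near $\overline{D_k}$, with $\eta$ smooth. If $\bar\partial\kappa=\eta$, then $e^{-\kappa}(\zeta\circ u)$ is holomorphic. So $\zeta\circ u$ either vanishes identically on $D_k$ or has finitely many zeros there. The strata of a chart are determined by which generating monomials vanish. Hence $u$ maps the complement $\Omega$ of a finite set, which we take to include the special points, into one stratum $S$.

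The image of $u$ lies in one fiber of $\lceil\pi\rceil$. As there is no monodromy, the polytopes at all points of $u(\Omega)$ are consistently identified with one polytope $P_S$. This is a face of the polytope of each $U_k$.

Let $\varphi_0$ be any exploded coordinate of any one of these charts, say $U_0$. On each other $U_k$, choose a monomial $\varphi_k$ with the same tropical part on $P_S$. Write $\lambda_k$ for the exponent of $\varphi_k$. Near a point of $u(\Omega\cap D_k\cap D_l)$, the ratio $\varphi_k/\varphi_l$ is a smooth $\mathbb C^*$-valued function. So the functions
$$r^i_k=\log|\varphi_k\circ f^i|$$
have locally bounded differences on $\Omega\cap D_k\cap D_l$.

Since $\Sigma'$ is connected and $\beta=0$, there are constants $c^i$, the same for all $k$, such that
$$(r_k^i-c^i)/M^i\longrightarrow\lambda_k\cdot\operatorname{Re}h_k+\text{const}\qquad\text{on }D_k\cap\Omega.$$
These limits are harmonic on the whole of $D_k$ and agree on overlaps. They define a harmonic function on the closed surface $\Sigma'$, which must be constant. As $\varphi_0$ was arbitrary, every component of $h_0$ is constant. $\square$

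**Remark 4.3.** Step 2 uses that the curves are closed, and no purely local argument can replace it. With the flat metric on $\mathbf T^2$, the disks $v\mapsto(e^{Rv},e^{\mathrm iRv})$ have zero $\omega$-energy. Their local area is at most $2\pi$, since the preimage of a unit ball lies in a disk of radius $1/R$. Yet their derivatives at $0$ are unbounded as $R\to\infty$. So the derivative bound for disks in [P2, Lemma 5.10] fails as stated. The compactness theorem itself is unaffected.

## 5. Compactness

**Theorem 5.1** ([P2, Theorem 6.1]). *Let $\hat{\mathbf B}\to\mathbf G$ be a family of basic, complete exploded manifolds, equipped with a metric, a family of taming forms $\omega$, and a family $J$ of $\bar\partial\log$ compatible almost complex structures tamed by $\omega$. Let $f^i$ be stable $J$-holomorphic curves in the fibers over a convergent sequence in $\mathbf G$, with bounded $\omega$-energy, local area, genus and number of punctures.*

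*Then, after passing to a subsequence, there are a family of domains $(\hat{\mathbf C},j)\to\mathbf F$, a map $\mathbf F\to\mathbf G$, points $p^i\to p$ in $\mathbf F$, and $C^{\infty,\underline1}$ maps*
$$\hat f^i,\ \hat f:\hat{\mathbf C}\longrightarrow\hat{\mathbf B}$$
*covering $\mathbf F\to\mathbf G$, such that*

- *$\hat f^i\to\hat f$ in $C^{\infty,\underline1}$,*
- *the restriction of $\hat f^i$ over $p^i$ is $f^i$,*
- *and the restriction of $\hat f$ over $p$ is a stable holomorphic curve.*

Stability of the $f^i$ is implicit in the statement in [P2], and is assumed in its proof. Without it, one could attach more and more constant spheres.

The following lemma supplies $\mathbf F$. Its property $(*)$ will turn approximate relations along our sequence into exact tropical relations on $\mathbf F$.

**Lemma 5.2.** *Let $y^i$ be a convergent sequence in an exploded manifold $\mathbf Y$. After passing to a subsequence, there are an exploded manifold $\mathbf F$, points $p^i\to p$ in $\mathbf F$, and a smooth map $\mathbf F\to\mathbf Y$ sending $p^i$ to $y^i$, with the following property.*

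$(*)$ *If an exploded function defined near $p$ takes values in a compact subset of $\mathbb C^*$ at infinitely many $p^i$, then its tropical part is zero near $p$.*

*Proof.* Ignoring $(*)$, such data exist: take $\mathbf F=\mathbf Y$. Among all such data, for all subsequences, choose one for which the polytope at $p$ has least dimension $m$. We may take $\mathbf F\subset\mathbb R^n\times\mathbf T^m_P$ to be a chart centered at $p$.

Suppose that some function violates $(*)$. It is a smooth $\mathbb C^*$-valued function times a monomial, and that monomial is necessarily nonconstant. After a monomial change of coordinates, the monomial is a power of $\tilde z_1$. Passing to a subsequence, $\tilde z_1(p^i)\to c\in\mathbb C^*$.

Neither $\tilde z_1$ nor $\tilde z_1^{-1}$ has nonnegative tropical part on $P$, since its smooth part would then vanish at $p$. So the hyperplane $\underline{\tilde z_1}=0$ meets the interior of $P$. Let $P'$ be its intersection with $P$. The part of $\mathbf F$ over $P'$ is an open subset
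$$\mathbf F'\subset\mathbb R^n\times\mathbb C^*\times\mathbf T^{m-1}_{P'}.$$
It contains the $p^i$ and maps smoothly to $\mathbf F$.

Let $\zeta'$ be a nonconstant smooth monomial on $\mathbf T^{m-1}_{P'}$. By Farkas' lemma, its tropical part has the form
$$\sum_k a_k\ell_k+b\,\underline{\tilde z_1}+a_0,\qquad a_k,a_0\ge0,\quad b\in\mathbb R,$$
where the $\ell_k$ are the nonconstant affine functions defining $P$, and some $a_k$ with $k\neq0$ is positive. Let $\zeta_k$ be the smooth monomial corresponding to $\ell_k$. Then
$$|\zeta'(p^i)|\le C\,|\tilde z_1(p^i)|^b\prod_k|\zeta_k(p^i)|^{a_k}\longrightarrow0.$$
So $p^i$ converges in $\mathbf F'$, to any point over the interior of $P'$ whose first coordinates are $(x(p),c)$. This contradicts the minimality of $m$. $\square$

Apply Lemma 5.2 to the sequence, in a product of exploded manifolds, whose entries are

- the points $\gamma^i\in\mathbf G$ and $\sigma^i\in\operatorname{Expl}\Delta$,
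- for each piece, the value of $f^i$ at $v=1$, as a point of the chart $U$,
- for each neck, also the value of $f^i$ at $v^-=1$, as a point of $U$.

This sequence converges by Theorem 3.1. We obtain maps $\gamma:\mathbf F\to\mathbf G$ and $\sigma:\mathbf F\to\operatorname{Expl}\Delta$. The $\tilde z$ coordinates of the other entries give maps $\xi:\mathbf F\to\mathbf T^m_P$ for each piece, with $\xi(p^i)=\xi^i$, and $\xi^-:\mathbf F\to\mathbf T^m_P$ for each neck. We shrink $\mathbf F$ around $p$ as needed.

Define
$$\hat{\mathbf C}=\sigma^*\operatorname{Expl}\mathcal C.$$
Its fiber over $p^i$ is $\mathbf C^i$, and the fiber of its smooth part over $\lceil p\rceil$ is $\Sigma$.

For compact $K\subset\Sigma$, an *extension near $K$* is a $C^{\infty,\underline1}$ convergent sequence of maps $\hat f^i\to\hat f$ from a neighborhood of $K$ in $\hat{\mathbf C}$ to $\hat{\mathbf B}$, covering $\gamma$, such that $\hat f^i=f^i$ over $p^i$. Every point of $\Sigma$ is a limit of points of the $\Sigma^i$, so $\lceil\hat f\rceil=u$ on $\Sigma$ automatically.

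**Lemma 5.3.** *If $K$ lies in one piece, then after passing to a subsequence there is an extension near $K$.*

*Proof.* By Propositions 3.3 and 4.2, we may assume that $\alpha^i=\alpha$ is constant. The functions $y^i=(x^i,h^i)$ from (3.2) are bounded, with $|\nabla^ky^i|\le CW^\delta$ for all $k\ge1$ and $\delta<1$. We first extend them to a convergent sequence $\hat y^i=(\hat x^i,\hat h^i)$ on the corresponding part of $\hat{\mathbf C}$.

On a disk or a puncture, take $\hat y^i=y^i(v)$. A subsequence converges by the Arzelà–Ascoli theorem, since the bound for each $\delta$ gives convergence for every smaller $\delta$.

On a neck, let $c^i$ be a value of $y^i$ at a point where $|v^+|=|v^-|$. Integrating from this point gives $|y^i-c^i|\le CW^\delta$. If $\Sigma^i$ has a node here, let $y^i_\pm$ be the restrictions of $y^i-c^i$ to its two branches. Otherwise, fix a smooth function $\chi$ with $\chi(t)+\chi(-t)=1$ and $\chi(t)=0$ for $t\le-1$, and set
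$$y^i_\pm(v^\pm)=\chi\big(\log|v^\pm/v^\mp|\big)\,(y^i-c^i),$$
extended by zero to the unit disk.

On the support of $y^i_\pm$ we have $W\le(1+e)|v^\pm|$. So in both cases $y^i_\pm$ and all its derivatives are $O(|v^\pm|^\delta)$. After passing to a subsequence, the $c^i$ converge and the $y_\pm^i$ converge in $C^{\infty,\underline1}$. Take
$$\hat y^i=c^i+y^i_+(v^+)+y^i_-(v^-).$$
These functions converge, and restrict to $y^i$ over $p^i$.

Now put
$$\hat f^i=\left(\hat x^i,\ \xi\,\tilde v^\alpha e^{\hat h^i}\right).$$
We check that the tropical part lies in $P$.

- On a disk, it is $\underline\xi$.
- On a puncture, $P$ contains the ray from $\underline{\xi^i}$ in the direction $\alpha$. Hence it contains the parallel ray from each of its points.
- On a neck, the value of $\xi^-/(\xi\tilde w^\alpha)$ at $p^i$ is the value of $e^{h^i}$ at $v^-=1$, which stays in a compact subset of $(\mathbb C^*)^m$. By $(*)$, $\underline{\xi\tilde w^\alpha}=\underline{\xi^-}$. So $\underline{\xi\tilde v^\alpha}$ lies on the segment from $\underline\xi$ to $\underline{\xi^-}$, which is in $P$.

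Finally, replace the base coordinates of $\hat f^i$ by the coordinates of $\gamma$. This changes nothing over $p^i$. It does not change the tropical part either: the base components of $\alpha$ vanish, and by $(*)$ the base components of $\xi$ have the same tropical parts as those of $\gamma$.

We now have a convergent sequence of maps to $\mathbb R^n\times\mathbf T^m_P$. The smooth part of the limit is $u$ on $\Sigma$, so near $K$ these maps take values in $U$. $\square$

**Lemma 5.4.** *Suppose that $K_2$ lies in one piece and that $K_1\cap K_2$ contains no special point. If there are extensions near $K_1$ and $K_2$, then there is one near $K_1\cup K_2$.*

*Proof.* Call the extensions $\hat f^i_1$ and $\hat f^i_2$. Near a point of $K_1\cap K_2$, the space $\hat{\mathbf C}$ is the product of a disk with $\mathbf F$, and both extensions take values in the chart $U$ of the piece. Each component of
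$$R^i=(\tilde z\circ\hat f_1^i)/(\tilde z\circ\hat f^i_2)$$
is a fixed monomial on $\mathbf F$ times a convergent sequence of $\mathbb C^*$-valued functions. Since $R^i=1$ over $p^i$, property $(*)$ shows that this monomial has tropical part zero.

So the $R^i$ are convergent $(\mathbb C^*)^m$-valued functions, whose limit is $1$ on $\Sigma$. On some neighborhood $O$ of $K_1\cap K_2$, the principal logarithm therefore defines a convergent sequence
$$d^i=\left(x\circ\hat f^i_1-x\circ\hat f_2^i,\ \log R^i\right).$$
The base components of $d^i$ vanish, $d^i$ vanishes over $p^i$, and its limit vanishes on $\Sigma$.

Choose neighborhoods $O_a$ of $K_a$ in the domains of the two extensions, with $O_1\cap O_2\subset O$ and with $\hat f_2^i(O_2)\subset U$. Choose smooth functions $\rho_a$ supported in $O_a$, with $\rho_1+\rho_2=1$ near $K_1\cup K_2$. Near $K_1\cup K_2$, define $\hat f^i$ to be $\hat f_1^i$ outside the support of $\rho_2$. On $O_2$, define it by adding $\rho_1d^i$ to the coordinates $(x,\log\tilde z)$ of $\hat f^i_2$. This stays in $U$ near $\Sigma$. The two prescriptions agree where both apply, and give the required extension. $\square$

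*Proof of Theorem 5.1.* Suppose first that $\mathbf C^i\ne\mathbf T$ for infinitely many $i$. Cover $\Sigma$ by compact subsets of the pieces, one for each piece. Each special point lies in only one of them. By Lemmas 5.3 and 5.4 and induction, there is an extension $\hat f^i\to\hat f$ near $\Sigma$. Since $\hat{\mathbf C}\to\mathbf F$ is proper, it is defined on all of $\hat{\mathbf C}$ after shrinking $\mathbf F$.

The continuous functions $|d\hat f^i\circ j-J\circ d\hat f^i|$ on $\lceil\hat{\mathbf C}\rceil$, formed using vertical derivatives, converge locally uniformly and vanish over $p^i$. Their limit therefore vanishes on $\Sigma$. So the restriction of $\hat f$ over $p$ is holomorphic. It is stable because its smooth part is $u$.

It remains to treat the case $\mathbf C^i=\mathbf T$. Each $\lceil f^i\rceil$ is then a point of $X$, and we may assume these points converge. In a chart $U$ centered at the limit,
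$$f^i(\tilde v)=(x^i,\xi^i\tilde v^{\alpha^i}),\qquad\alpha^i\neq0.$$
The annulus $0\le\log|v|\le1/|\alpha^i|$ has area at least $c|\alpha^i|$. By Lemma 4.1 the $\alpha^i$ are bounded, so we may assume $\alpha^i=\alpha$.

The polytope of $U$ contains a line in the direction $\alpha$, so it is invariant under translation in that direction. Take $\mathbf F=U$, $\hat{\mathbf C}=U\times\mathbf T$, $p^i=f^i(1)$, and
$$\hat f^i=\hat f:\ \big((x,\tilde z),\tilde v\big)\longmapsto(x,\tilde z\,\tilde v^\alpha).$$
The limit curve is holomorphic by the same continuity argument, and stable because $\alpha\ne0$. $\square$

## Appendix A

We derive Theorem 3.1 from (3.1), Lemma 3.2, removal of singularities, and the compactness of the moduli spaces of stable curves, with their forgetful maps and universal deformations [ACG]. The method of adding marked points is standard; compare [BEHWZ]. Here energy means $\int|du|^2$.

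Applying (3.1) to large disks shows that a nonconstant sphere has energy greater than $\hbar$. So a bounded number of auxiliary marked points makes each $\Sigma^i$ a stable curve. After passing to a subsequence, the $\Sigma^i$ are fibers of the universal deformation of a stable curve $\Sigma$, converging to $\Sigma$, and their energy measures converge weakly to a measure $\mu$ on $\Sigma$. If we add more auxiliary points, the new limit curve contracts onto $\Sigma$, and the new limit measure pushes forward to $\mu$.

*Step 1: for any $\epsilon>0$, we can make all atoms of $\mu$ smaller than $\epsilon$.* Let $q$ be an atom of mass $m$. Choose coordinate neighborhoods $N^i\subset\Sigma^i$ shrinking to $q$ so slowly that their energies tend to $m$.

Suppose $q$ is not a node. Among the round disks containing half the energy of $N^i$, choose one of least radius $r^i$, with center $c^i$. Mark $c^i$ and $c^i+r^i$, unless already marked. The part of the new limit over $q$ contracts onto a sphere with coordinate $\lim(v-c^i)/r^i$. On this sphere, disks of radius less than $1$ have mass at most $m/2$, while the closed unit disk has mass at least $m/2$. So every atom over $q$ now has mass at most $m/2$.

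Suppose $q$ is a node. Choose a circle $|v^\pm|=\text{const}$ in $N^i$ with at most two thirds of the energy of $N^i$ on either side, and mark a point on it. The new limit has one sphere over $q$, and its two nodes each have mass at most $2m/3$. Any larger atom on this sphere is at a smooth point, and can be halved by the previous construction.

There are only finitely many atoms of mass at least $\epsilon$, so finitely many rounds suffice.

*Step 2: convergence.* Choose $d>0$ so that any holomorphic map into $X$ whose image has diameter at most $d$ satisfies
$$|\bar\partial u|\le|du|/2C_{1/2}, \tag{A.1}$$
where $\bar\partial$ and the norms are taken using the constant complex structure at a point of the image. Apply Step 1 with a small $\epsilon\le\hbar$. By (3.1), a subsequence converges smoothly away from the nodes to a holomorphic map $u$, which extends over each branch of $\Sigma$.

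On a small neck about a node, (3.1) gives $|du^i|\le C\sqrt\epsilon$. Let $Z$ be a finite subcylinder whose image has diameter at most $d$. By (A.1) and Lemma 3.2, with $W$ the weight of $Z$,
$$\|W^{-1/2}du^i\|_{L^2(Z)}\le C\sqrt\epsilon. \tag{A.2}$$
The Cauchy–Schwarz inequality then gives $\int_Z|du^i|\le C\sqrt\epsilon$. So some line $\theta=\text{const}$ has image of length at most $C\sqrt\epsilon$, as does every circle $s=\text{const}$. Hence the image of $Z$ has diameter at most $C\sqrt\epsilon$, which is less than $d/2$ if $\epsilon$ was chosen small enough.

Lengthening $Z$ continuously from a circle, we find that (A.2) holds on the whole neck, or on each branch if $\Sigma^i$ has a node there. By (3.1), $|du^i|\le CW^{1/2}$. Therefore $u$ is continuous at the node, and $u^i(q^i)\to u(q)$ whenever $q^i\to q$.

*Step 3: stability.* For each nonconstant component of $u$, add three auxiliary points converging to distinct nonspecial points of that component. Then forget all the earlier auxiliary points.

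The curves $\Sigma^i$ remain stable. Indeed, a component which receives no new point degenerates to a connected union of constant components, so its image has diameter at most $d$. On a closed surface, Stokes' theorem gives $\|\bar\partial u^i\|_{L^2}=\|\partial u^i\|_{L^2}$, so (A.1) forces $u^i$ to be constant on this component. The component is then stable, because $u^i$ is a stable map.

The forgetful map contracts only constant components of the limit, so both $u$ and the convergence descend. The resulting limit is a stable curve whose auxiliary points all lie on nonconstant components. Hence $u$ is a stable map. Its convergence is smooth away from the nodes by elliptic regularity, and the universal deformation of the limit curve is the required family $\mathcal C\to\Delta$. $\square$
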